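# An elementary proof of the central limit theorems for the corrected likelihood ratio tests on large covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Jiang, Yao and Zheng proved that the likelihood ratio statistics for $\Sigma=I$ and $\Sigma_1=\Sigma_2$ are asymptotically normal when the dimension is proportional to the sample sizes. We give a short, self-contained proof. It covers real and complex data with only four moments, with known or estimated means. It uses no eigenvalues, resolvents or singular value bounds, and it quotes no central limit theorem. The main observation is that the trace-normalised Gram–Schmidt projections form a martingale up to a small error.

## 1. The theorem

Fix the number of samples $q\ge1$. The index $j$ runs over $1,\dots,q$. The indices $a,b$ run over $0,\dots,q$, where $0$ refers to the pooled sample. Let $p\to\infty$ with $p/n_j\to y_j\in(0,1)$, and put

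$$n_0=\sum_j n_j,\qquad y_0=\lim \frac p{n_0},\qquad c_j=\frac{n_j}{n_0},\qquad \gamma_j=\lim c_j=\frac{y_0}{y_j}.$$

Let $X=[X_1,\dots,X_q]$, where $X_j$ is $p\times n_j$. We make the following assumptions on the entries $x$ of $X$, whose laws may differ and may depend on $p$.

- They are independent, with $\mathbb Ex=0$ and $\mathbb E|x|^2=1$.
- Either all are real, and we set $\kappa=2$, or all satisfy $\mathbb Ex^2=0$, and we set $\kappa=1$.
- The entries of $X_j$ satisfy $\mathbb E|x|^4=1+\kappa+\beta_j$ for a constant $\beta_j$.
- For every $\eta>0$, summing over all entries,

$$p^{-2}\sum_x\mathbb E\big[|x|^4\,\mathbf 1\{|x|^2>\eta p\}\big]\to0.\tag{L}$$

Condition (L) is automatic in the setting of [1], where the entries of each sample have one fixed law with finite fourth moment.

Under the null hypothesis, the $j$th sample consists of the columns of $\Sigma^{1/2}X_j$ shifted by a mean vector. The matrix $\Sigma$ equals $I$ in the one-sample test and cancels from the statistic for $q\ge2$, so we take $\Sigma=I$. Set $\delta=0$ if the samples are centred at their true means, and $\delta=1$ if they are centred at their sample means. The sample covariance matrices are then

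$$S_j=\frac1{n_j}X_j\Big(I-\frac{\delta}{n_j}\mathbf 1\mathbf 1^{T}\Big)X_j^*,\qquad S_0=\sum_jc_jS_j .$$

Put $\delta_j=\delta$, $\delta_0=q\delta$ and $\beta_0=\sum_j\gamma_j\beta_j$, and define

$$J(n)=p+(n-p)\log\Big(1-\frac pn\Big),\qquad \ell_a=-\log(1-y_a),\qquad m_a=\Big(\frac{\kappa-1}2+\delta_a\Big)\ell_a+\frac{\beta_ay_a}2 .$$

**Theorem.** *With probability tending to one, all $S_a$ are nonsingular. Moreover:*

*(a) If $q=1$, then*

$$\operatorname{tr}S_1-\log\det S_1-p-J(n_1)\ \Rightarrow\ N\big(m_1-\delta y_1,\ \kappa(\ell_1-y_1)\big).$$

*(b) If $q\ge2$, then*

$$\log\det S_0-\sum_jc_j\log\det S_j-\Big[\sum_jc_jJ(n_j)-J(n_0)\Big]\ \Rightarrow\ N\Big(\sum_j\gamma_jm_j-m_0,\ \kappa\Big(\sum_j\gamma_j^2\ell_j-\ell_0\Big)\Big).$$

### Relation to the statements in [1]

Part (a) concerns the statistic $L^*$ of [1, Theorem 3.1]. For $\kappa=2$, $\beta_1=0$ and $\delta=0$, it gives the mean $-\frac12\log(1-y_1)$ and the variance $-2\log(1-y_1)-2y_1$ stated there.

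Part (b) with $q=2$ concerns the statistic $-2\log L_1/N$ of [1, Theorem 4.1]. Here $y_0=y_1y_2/(y_1+y_2)$. For $\kappa=2$, $\beta_1=\beta_2=\beta$ and $\delta=0$, the mean and variance are

$$\tfrac12(\gamma_1\ell_1+\gamma_2\ell_2-\ell_0)+\tfrac12\beta y_0,\qquad 2(\gamma_1^2\ell_1+\gamma_2^2\ell_2-\ell_0).$$

These are $m(f)$ and $\upsilon(f)$ of [1], including the non-Gaussian correction of its §4.2. Taking $\kappa=1$ gives the complex cases. The centring terms agree with the closed forms in [1], and the Appendix checks that they equal the spectral integrals used there.

**A necessary correction.** The paper [1] defines its statistics with $\delta=1$, computes the limits for $\delta=0$, and asserts that the two agree. They do not, as Zheng, Bai and Yao [4] have pointed out. Estimating the means shifts the limit by $\ell_1-y_1>0$ in (a), and by $\sum_j(\gamma_j\ell_j-\ell_0)>0$ in (b). We therefore prove both the printed constants for $\delta=0$ and the correct constants for $\delta=1$.

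## 2. Earlier proofs and what is new

There are three established approaches.

1. **Spectral proofs.** The proof in [1] applies the central limit theorems for linear spectral statistics of Bai and Silverstein [2] and Zheng [3], and then evaluates contour integrals. The substitution principle of [4] extends this to estimated means under (L). This approach reaches full strength, but rests on long Stieltjes transform arguments.

2. **Gaussian proofs.** Jiang and Yang [5] and Dette and Dörnemann [6] use exact distribution theory for normal samples. This does not give the non-Gaussian statement.

3. **Gram–Schmidt proofs.** The simplest non-Gaussian proof I know is Dörnemann's proof of the $q$-sample result [7]. It uses Girko's method of perpendiculars [8], as developed in [9, 10]. It assumes real entries, known means, a continuous distribution and $4+\varepsilon$ moments. It also allows $q$ to grow, which we do not consider. The statistic is split into linear, quadratic and remainder terms. These are treated separately, by a martingale central limit theorem, a proof of convergence in probability and a remainder estimate. A related statistic with estimated means is studied in [11], again with a continuous law and more than four moments.

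The contribution here is the proof, not the limit laws. We also start from Girko's factorisation. Two simplifications make the rest short and remove the extra hypotheses.

**The diagonal of the projections is controlled by a one-line recursion (Lemma 3).** For non-Gaussian data, one must show that the Gram–Schmidt projections have nearly constant diagonal. Estimates for such diagonals are known [10, 12, 13, 14], some in harder regimes. This is where spectral theory enters the method: [10] and [14], for example, use the Sherman–Morrison formula and resolvent asymptotics. We need only the orthogonality of martingale differences. The argument starts from any projection, so estimated means require no substitution principle. I have not found this argument in the literature.

**We expand a bounded function instead of the logarithm (Lemma 1).** Expanding $e^{\mathrm it\log(1+z)}$ gives normality, the variance and the bias in one step. The singularity of the logarithm needs no estimate, and the quadratic term needs no law of large numbers. The telescoping of characteristic functions used here is the classical device of Bernstein and Lévy for dependent sums.

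The only limit theorems we quote are Lévy's continuity theorem, the Cramér–Wold device and Slutsky's lemma.

## 3. Proof

Throughout, $p$ is large, and $c,C$ are positive constants independent of $p$ and of the row and column indices. Put

$$\psi(z)=\min(|z|^2,|z|^3).$$

### 3.1. A limit lemma

Write $\mathbb E_{k-1}$ for conditional expectation given the past at step $k$.

**Lemma 1.** *For each $p$, let $Z_1,\dots,Z_p$ be square-integrable martingale differences in $\mathbb R^d$. Let $\Gamma_1,\dots,\Gamma_p$ be nonrandom matrices with $\|\Gamma_k\|\le C/p$ and $\sum_k\Gamma_k\to\Gamma$. Suppose that*

$$\sum_k\mathbb E\psi(Z_k)\to0,\qquad \sum_k\mathbb E\big\|\mathbb E_{k-1}Z_kZ_k^T-\Gamma_k\big\|\to0 .$$

*Let $\phi:\mathbb R^d\to\mathbb R$ be a Borel function that is $C^3$ near $0$, with $\phi(0)=0$ and with gradient $g$ and Hessian $H$ at $0$. Then*

$$\sum_k\phi(Z_k)\Rightarrow N\big(\tfrac12\operatorname{tr}H\Gamma,\ g^T\Gamma g\big).$$

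*Proof.* Fix $t\in\mathbb R$ and put $M=\mathrm itH-t^2gg^T$. For all $z$,

$$\big|e^{\mathrm it\phi(z)}-1-\mathrm it\,g^Tz-\tfrac12z^TMz\big|\le C\psi(z).$$

Near $0$ this is Taylor's theorem. Away from $0$ it holds because $|e^{\mathrm it\phi}|=1$. Hence

$$\mathbb E_{k-1}e^{\mathrm it\phi(Z_k)}=1+\alpha_k+\varepsilon_k,\qquad \alpha_k=\tfrac12\operatorname{tr}M\Gamma_k=O(1/p),\qquad \sum_k\mathbb E|\varepsilon_k|\to0 .$$

Let $\chi_k=\mathbb E\exp\big(\mathrm it\sum_{s\le k}\phi(Z_s)\big)$. Conditioning gives $|\chi_k-(1+\alpha_k)\chi_{k-1}|\le\mathbb E|\varepsilon_k|$. Therefore

$$\Big|\chi_p-\prod_k(1+\alpha_k)\Big|\le e^{\sum_k|\alpha_k|}\sum_k\mathbb E|\varepsilon_k|\to0 .$$

The product tends to $\exp(\frac12\operatorname{tr}M\Gamma)$, which is the required characteristic function. ∎

### 3.2. Standard moment facts

The following facts are well known (see [2, 10]); we include their proofs.

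Write the rows of $X$ as $x_1^*,\dots,x_p^*$, and let $\xi$ be any one of the vectors $x_k$. Put $\beta(i)=\beta_j$ when column $i$ belongs to sample $j$. Let $A,B$ be nonrandom Hermitian matrices, real if $\kappa=2$. Then $\mathbb E\,\xi^*A\xi=\operatorname{tr}A$, and

$$\operatorname{Cov}(\xi^*A\xi,\ \xi^*B\xi)=\kappa\operatorname{tr}AB+\sum_i\beta(i)A_{ii}B_{ii}.\tag{1}$$

Indeed, the diagonal parts contribute $\sum_i(\kappa+\beta(i))A_{ii}B_{ii}$, the off-diagonal parts contribute $\kappa\sum_{i\ne l}A_{il}B_{li}$, and the cross terms vanish.

For a nonrandom vector $v$, we also have

$$\mathbb E|v^*\xi|^4\le C|v|^4,\qquad \mathbb E\Big|\sum_{i\ne l}A_{il}\bar\xi_i\xi_l\Big|^4\le C(\operatorname{tr}A^2)^2.\tag{2}$$

To see this, suppose $\mathbb E(V\mid U)=0$. In the expansion of $|U+V|^4$, the term linear in $V$ has mean zero. Using $4|U||V|^3\le2|U|^2|V|^2+2|V|^4$, we get

$$\mathbb E|U+V|^4\le\mathbb E\big(|U|^4+8|U|^2|V|^2+3|V|^4\big)\le\big(\|U\|_4^2+4\|V\|_4^2\big)^2 .$$

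By induction, martingale differences satisfy $\|\sum_iV_i\|_4^2\le4\sum_i\|V_i\|_4^2$. Apply this first to $V_i=\bar v_i\xi_i$, and then to $V_i=2\operatorname{Re}\big(\bar\xi_i\sum_{l<i}A_{il}\xi_l\big)$. This proves (2).

### 3.3. Quadratic forms in successive rows

From now on, $\mathbb E_{k-1}$ conditions on $x_1,\dots,x_{k-1}$. Suppose $P_k$ is an orthogonal projection determined by these vectors, real if $\kappa=2$, with nonrandom rank $r_k\ge cp$. Put

$$D_k=P_k/r_k,\qquad d_{ki}=(D_k)_{ii},\qquad Z_k=x_k^*D_kx_k-1 .$$

Since $\operatorname{tr}D_k=1$ and $\operatorname{tr}D_k^2=1/r_k$, we have, using (1),

$$0\le d_{ki}\le C/p,\qquad \mathbb E_{k-1}Z_k=0,\qquad \mathbb EZ_k^2\le C/p.\tag{3}$$

**Lemma 2.** $\sum_{k\le p}\mathbb E\psi(Z_k)\to0$.

*Proof.* Fix $\eta>0$, and let $s_{ki}=|x_{ki}|^2\mathbf 1\{|x_{ki}|^2\le\eta p\}$ and $t_{ki}=|x_{ki}|^2-s_{ki}$. Write $Z_k=U_k+V_k+W_k$, where

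$$U_k=\sum_id_{ki}(s_{ki}-\mathbb Es_{ki}),\qquad V_k=\sum_id_{ki}(t_{ki}-\mathbb Et_{ki}),$$

and $W_k$ is the off-diagonal part of $x_k^*D_kx_k$.

By (2), $\mathbb E|W_k|^3\le Cp^{-3/2}$. By (L), $\sum_k\mathbb EV_k^2\le Cp^{-2}\sum_{k,i}\mathbb Et_{ki}^2\to0$.

Given the past, $U_k$ is a sum of independent centred terms, each bounded by $C\eta$, with total variance at most $C/p$. Thus $\mathbb EU_k^4\le C(\eta^2/p+p^{-2})$, and Cauchy–Schwarz gives $\mathbb E|U_k|^3\le C(\eta/p+p^{-3/2})$. These constants do not depend on $\eta$.

Since $\psi(Z_k)\le27(|U_k|^3+V_k^2+|W_k|^3)$, we obtain $\limsup\sum_k\mathbb E\psi(Z_k)\le C\eta$. Let $\eta\to0$. ∎

### 3.4. Gram–Schmidt and the key estimate

Start from a nonrandom orthogonal projection $P_1=\Pi$ of rank $r\ge(1+c)p$, and define

$$u_k=\frac{P_kx_k}{|P_kx_k|},\qquad P_{k+1}=P_k-u_ku_k^* .$$

If $P_kx_k=0$, take instead for $u_k$ the first nonzero column of $P_k$, normalised. In every case, $P_k$ is a projection of rank $r_k=r-k+1$, so §3.3 applies.

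The exceptional case means $Z_k=-1$, and $\psi(-1)=1$. By Lemma 2, the probability that it occurs for some $k\le p$ tends to zero. When it never occurs,

$$\operatorname{range}P_k=\operatorname{range}\Pi\cap\{x_1,\dots,x_{k-1}\}^\perp,\qquad \det(X\Pi X^*)=\prod_{k\le p}|P_kx_k|^2=\prod_{k\le p}r_k(1+Z_k)>0.\tag{4}$$

The second formula is "base times height" for the Gram determinant of $\Pi x_1,\dots,\Pi x_p$.

**Lemma 3.** *For all $k\le p$,*

$$\mathbb E\sum_i|d_{ki}-d_{1i}|\le Cp^{-1/2}.$$

*Proof.* The recursion for $P_k$ says that $r_{k+1}(D_{k+1}-D_k)=D_k-u_ku_k^*$. Also $|(P_kx_k)_i|^2=r_k(1+Z_k)|u_{ki}|^2$, even in the exceptional case. Hence

$$d_{k+1,i}-d_{ki}=\frac{\Delta_{ki}+Z_k|u_{ki}|^2}{r_{k+1}},\qquad\text{where}\quad \Delta_{ki}=\frac{(P_k)_{ii}-|(P_kx_k)_i|^2}{r_k}.$$

The $i$th row of $P_k$ has squared length $(P_k)_{ii}\le1$. Therefore $\mathbb E_{k-1}\Delta_{ki}=0$, and (2) gives $\mathbb E\Delta_{ki}^2\le Cp^{-2}$.

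Now sum the recursion. For fixed $i$, the martingale differences $\Delta_{si}$ are orthogonal in $L^2$. For fixed $s$, we have $\sum_i|u_{si}|^2=1$. With (3), this gives

$$\mathbb E\sum_i|d_{ki}-d_{1i}|\le\sum_i\Big(\sum_{s<k}\frac{\mathbb E\Delta_{si}^2}{r_{s+1}^2}\Big)^{1/2}+\sum_{s<k}\frac{\mathbb E|Z_s|}{r_{s+1}}\le Cn_0\,p^{-3/2}+Cp^{-1/2}.$$

Since $n_0\le Cp$, the lemma follows. ∎

### 3.5. Proof of the Theorem

Let $\Pi_j$ be the $n_0\times n_0$ projection that equals $I-\delta\mathbf 1\mathbf 1^T/n_j$ on the coordinates of sample $j$ and is zero elsewhere. Let $\Pi_0=\sum_j\Pi_j$. Then $\Pi_a$ has rank $n_a-\delta_a$, and $S_a=X\Pi_aX^*/n_a$.

Run Gram–Schmidt from each $\Pi_a$ to obtain $P_k^a,r_k^a,D_k^a,d_{ki}^a,Z_k^a$. We make one exception: **when $q=1$, keep $P_k^0=\Pi_1$ for all $k$.** This constant sequence will represent the trace. Lemma 2 applies to it, and the bound of Lemma 3 is trivial for it.

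Let $G$ be the event that no $Z_k^a$ equals $-1$. As above, $\mathbb P(G)\to1$, and by (4) all $S_a$ are nonsingular on $G$.

**Covariances.** By (1),

$$\mathbb E_{k-1}Z_k^aZ_k^b=\kappa\operatorname{tr}D_k^aD_k^b+\sum_i\beta(i)\,d^a_{ki}d^b_{ki}.\tag{5}$$

This vanishes for distinct $a,b\ge1$, because the two matrices are supported on disjoint blocks.

Consider the trace in the other cases. For $a=b$, it equals $1/r_k^a$. For $(a,b)=(0,j)$, it always lies in $[0,1/r_k^0]$. On $G$ it equals $1/r_k^0$, because (4) gives $\operatorname{range}P_k^j\subset\operatorname{range}P_k^0$.

In the last sum of (5), Lemma 3 and (3) let us replace $k$ by $1$, with an $L^1$ error $O(p^{-3/2})$. The initial values are explicit: $d^j_{1i}$ equals $1/n_j$ on block $j$ and $0$ elsewhere, and $d^0_{1i}=1/n_0+O(p^{-2})$.

Thus, with errors $o(1/p)$ in $L^1$, uniformly in $k$,

$$\mathbb E_{k-1}(Z_k^a)^2=\frac{\kappa}{r_k^a}+\frac{\beta_a}{n_a}+o(1/p),\qquad \mathbb E_{k-1}Z_k^0Z_k^j=\frac{\kappa}{r_k^0}+\frac{\beta_j}{n_0}+o(1/p).$$

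We have $\sum_k1/r_k^j\to\ell_j$ and $\sum_k1/r_k^0\to\lambda$, where $\lambda=\ell_0$ if $q\ge2$ and $\lambda=y_1$ if $q=1$. Also $\psi(z)\le C\sum_a\psi(z_a)$. Together with Lemma 2, this shows that the vectors $(Z_k^0,\dots,Z_k^q)$ satisfy the hypotheses of Lemma 1, with

$$\Gamma_{00}=\kappa\lambda+\beta_0y_0,\qquad\Gamma_{0j}=\kappa\lambda+\beta_jy_0,\qquad\Gamma_{jj}=\kappa\ell_j+\beta_jy_j,\qquad\Gamma_{jj'}=0\quad(j\ne j').$$

**The Gaussian limit.** Put $Y_a=\sum_k\log(1+Z_k^a)$, except that $Y_0=\sum_kZ_k^0$ when $q=1$. We define $\log(1+z)$ to be $0$ for $z\le-1$, which changes nothing on $G$.

Apply Lemma 1 to each linear combination of the $Y_a$. It follows that $(Y_0,\dots,Y_q)$ converges to a Gaussian vector with covariance $\Gamma$. Each logarithmic sum has limiting mean $-\Gamma_{aa}/2$, and the linear sum has limiting mean $0$.

Since $\sum_j\gamma_j=1$ and $\gamma_jy_j=y_0$, the limiting variance of $Y_0-\sum_j\gamma_jY_j$ is

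$$\Gamma_{00}-2\sum_j\gamma_j\Gamma_{0j}+\sum_j\gamma_j^2\Gamma_{jj}=\kappa\Big(\sum_j\gamma_j^2\ell_j-\lambda\Big).\tag{6}$$

The fourth moments have cancelled.

**Centring.** For each Gram–Schmidt sequence, $r_k^a=n_a-\delta_a-k+1$. The midpoint rule, with error $O(p^{-2})$ per term, gives

$$\sum_{k\le p}\log\frac{r_k^a}{n_a}=\int_{n_a-p+1/2-\delta_a}^{\,n_a+1/2-\delta_a}\log\frac t{n_a}\,dt+O(1/p)=-J(n_a)+\big(\tfrac12-\delta_a\big)\ell_a+o(1).$$

By (4), on $G$,

$$\log\det S_a+J(n_a)=Y_a+\big(\tfrac12-\delta_a\big)\ell_a+o(1).\tag{7}$$

The right side has limiting mean $-\Gamma_{aa}/2+(\frac12-\delta_a)\ell_a=-m_a$.

For $q\ge2$, part (b) follows from (6), (7) and Slutsky's lemma.

For $q=1$, we have

$$\operatorname{tr}S_1-p=\frac1{n_1}\sum_kx_k^*\Pi_1x_k-p=\Big(1-\frac\delta{n_1}\Big)Y_0-\frac{\delta p}{n_1}.$$

Subtract (7) with $a=1$ and use (6). This gives part (a). ∎

## Appendix. The centring terms as spectral integrals

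This calculation is not used in the proof. It only translates our centring terms into the integral notation of [1]. Here $y_a$ stands for the finite ratio $p/n_a$.

For $0<v<1$ and $\theta\in[0,\pi]$, put $Q_v=|1-ve^{\mathrm i\theta}|^2$ and $d\nu_v=2\sin^2\theta\,d\theta/(\pi Q_v)$. The Fourier series

$$\frac{2\sin^2\theta}{Q_v}=1+v\cos\theta+(1-v^{-2})\sum_{s\ge2}v^s\cos s\theta,\qquad\log Q_u=-2\sum_{s\ge1}\frac{u^s}s\cos s\theta$$

show that $\nu_v$ is a probability measure and that, for $0<u<1$,

$$\int\log Q_u\,d\nu_v=(1-v^{-2})\log(1-uv)-u/v.\tag{8}$$

**One sample.** The substitution $x=Q_{\sqrt{y_1}}$ turns the Marčenko–Pastur law $F^{y_1}$ into $\nu_{\sqrt{y_1}}$. Hence $\int x\,dF^{y_1}=1$, and (8) gives

$$p\int(x-\log x-1)\,dF^{y_1}=J(n_1).$$

**Two samples.** Put $h=\sqrt{y_1+y_2-y_1y_2}$ and $w=y_2/h$. The law $F=F_{y_1,y_2}$ of [1] has density

$$\frac{(1-y_2)\sqrt{(x_+-x)(x-x_-)}}{2\pi x(y_1+y_2x)}\quad\text{on }[x_-,x_+],\qquad x_\pm=\frac{(1\pm h)^2}{(1-y_2)^2}.$$

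Substitute $x=Q_h/(1-y_2)^2$, so that $c_1x+c_2=(1-y_0)Q_w/(1-y_2)^2$. By partial fractions, $F$ becomes $(h^2\nu_h-y_2\nu_w)/(y_1(1-y_2))$. Then (8) yields

$$\int\log Q_u\,dF=(1-y_1^{-1})\log(1-uh)+y_0^{-1}\log(1-uw).$$

Take $u=h$ and $u=w$, and use

$$1-h^2=(1-y_1)(1-y_2),\qquad1-hw=1-y_2,\qquad1-w^2=\frac{1-y_2}{1-y_0}.$$

This gives $p\int\log x\,dF=J(n_2)-J(n_1)$ and $p\int\log(c_1x+c_2)\,dF=J(n_2)-J(n_0)$. For the function $f(x)=\log(c_1x+c_2)-c_1\log x$ of [1], we conclude that

$$p\int f\,dF=c_1J(n_1)+c_2J(n_2)-J(n_0).$$
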